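\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Claim}[section]

\begin{document}

\title{Short proofs of the spectral Tur\'an theorems for books and theta graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhai and Lin proved that the Tur\'an graph $T_{n,2}$ is the unique graph of maximum spectral radius among the $n$-vertex graphs with no book $B_{r+1}$, provided $n\geq\frac{13}{2}r$. They proved the same for the theta graph $\theta(1,2,r+1)$, provided $n\geq 10r$ for odd $r$ and $n\geq 7r$ for even $r$. We give short proofs of both theorems. For books, we write down one identity at a vertex of largest eigenvector entry and bound it term by term. For theta graphs, we delete vertices of small degree and build one path greedily. The second argument treats both parities together and lowers the two thresholds to $6r+3$ and $6r+1$.
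\end{abstract}

\section{Introduction}

For a graph $H$, the \emph{Tur\'an number} $ex(n,H)$ is the largest size of an $H$-free graph of order $n$. Let $T_{n,2}=K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$. Suppose that $\chi(H)=3$ and that $H$ becomes bipartite when a suitable edge is deleted. By a theorem of Simonovits \cite{Sim}, for large $n$ the only $H$-free graph with $n$ vertices and $ex(n,H)$ edges is $T_{n,2}$.

Let $\rho(G)$ be the largest adjacency eigenvalue of a graph $G$, and let $Ex_{sp}(n,H)$ be the set of $H$-free graphs of order $n$ that maximize $\rho$. For $H$ as above, work of Nikiforov \cite{Nik09} gives $Ex_{sp}(n,H)=\{T_{n,2}\}$ once $n$ is exponentially large in the order of $H$. Zhai and Lin \cite{ZL} asked when a linear bound is enough, and they showed that it is for two families. The purpose of this paper is to simplify the proofs of their two theorems. Throughout, $r$ is a positive integer.

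The first family consists of the \emph{books}. The book $B_{r+1}$, of size $r+1$, is formed by $r+1$ triangles on a common edge.

\begin{thm}[Zhai and Lin \cite{ZL}]\label{thm:book}
If $n\geq\frac{13}{2}r$, then $Ex_{sp}(n,B_{r+1})=\{T_{n,2}\}$.
\end{thm}

The original proof has four claims followed by three cases. Later work studied books in graphs with $m$ edges and $\rho>\sqrt m$; see \cite{LLZ,ZLL,CLT}. Zhao, You, Zeng and Zhang \cite{ZYZZ} showed that such a graph has a book of size greater than $\rho/3$. Li, Liu and Ning \cite{LLN} recast their argument and obtained a bound that gives Theorem \ref{thm:book} for all $n>6r$, where the constant $6$ is optimal. This is the simplest earlier proof that we know. It is a weighted form of the count of Khad\v{z}iivanov and Nikiforov \cite{KN}, and it has four ingredients: an identity for $\rho^2-m$, a charging argument over all triangles of the graph, a lemma for the case of equality, and a passage from the size to the order.

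Our proof, in Section \ref{sec:book}, needs no charging over triangles and never uses the size of the graph. It sums the eigenvalue equations over one neighborhood and arranges the result as an average whose terms are all too small. It does not reach the optimal constant of \cite{ZYZZ,LLN}: the method stops at $3+\sqrt{10}\approx6.16$.

Theorem \ref{thm:book} with $r=\lfloor 2n/13\rfloor$ gives the following form of the result. (If $r=0$, use Lemma \ref{lem:end} instead.)

\begin{cor}[Zhai and Lin \cite{ZL}]
Every graph $G\not\cong T_{n,2}$ of order $n$ with $\rho(G)\geq\rho(T_{n,2})$ contains a book of size greater than $\frac{n}{6.5}$.
\end{cor}

The second family consists of the \emph{theta graphs} $\theta_{r+1}=\theta(1,2,r+1)$. Thus $\theta_{r+1}$ is a cycle of length $r+3$ together with a chord that cuts off a triangle. Zhai and Lin proved that $Ex_{sp}(n,\theta_{r+1})=\{T_{n,2}\}$ for $n\geq10r$ when $r$ is odd, and for $n\geq7r$ when $r$ is even. Their proof, the only one with a linear threshold that we know, treats the two parities separately in ten claims and relies on an extremal theorem for paths in bipartite graphs. In Section \ref{sec:theta} we prove a stronger statement with two claims.

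\begin{thm}\label{thm:theta}
If $r$ is odd and $n\geq6r+3$, or $r$ is even and $n\geq6r+1$, then $Ex_{sp}(n,\theta_{r+1})=\{T_{n,2}\}$.
\end{thm}

For $r\geq2$ the thresholds in Theorem \ref{thm:theta} are at most $7r$. For $r=1$ we have $\theta_2\cong B_2$, so Theorem \ref{thm:book} applies as soon as $n\geq7$. Hence the constant $\frac1{10}$ of \cite{ZL} improves as follows.

\begin{cor}\label{cor:theta}
Every graph $G\not\cong T_{n,2}$ of order $n$ with $\rho(G)\geq\rho(T_{n,2})$ contains $\theta_{r+1}$ for all $r\leq\frac n7$.
\end{cor}

Since $\theta_{r+1}$ contains $C_{r+2}$, such a graph has cycles of all lengths from $3$ to $\frac n7$, as was also shown in \cite{ZL}. For large $n$, the sharp constant in this problem on cycles was found by Ning and Zhai \cite{NZ}.

Several of our ingredients come from \cite{ZL}: the set-up of Section \ref{sec:pre} and Lemma \ref{lem:end}, the two consequences (\ref{eq:free}) of book-freeness, the counting of a neighborhood along its edges, the use of Lemma \ref{lem:EG}, and the closing of alternating paths through a fixed vertex. The inequality (\ref{eq:gamma}) goes back to Favaron, Mah\'eo and Sacl\'e \cite{FMS}. Weights much like our $y_v$ are used in \cite{CLT}, and quadratic expressions such as $\rho^2-r\rho$ are familiar for book-free graphs \cite{SS}. Deleting vertices of small degree is a standard device. What we add is the identity (\ref{eq:key}), which makes an upper estimate of the eigenvector along edges unnecessary, and the count in Claim \ref{cl:count}, which replaces the analysis of components in \cite{ZL}.

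\section{Preliminaries}\label{sec:pre}

All graphs are finite and simple. For a vertex $v$ and a vertex set $S$, let $N_S(v)$ be the set of neighbors of $v$ in $S$, and let $d_S(v)=|N_S(v)|$. We write $E(S)$ for the set of edges inside $S$ and $e(S)$ for their number. For disjoint sets $S$ and $S'$, the number of edges between them is $e(S,S')$.

Apart from the Perron--Frobenius theorem, we quote only the following result, and only for theta graphs.

\begin{lem}[Erd\H{o}s and Gallai \cite{EG}]\label{lem:EG}
If a graph of order $k$ contains no path on $r+2$ vertices, then it has at most $\frac{rk}{2}$ edges.
\end{lem}

The graph $T_{n,2}$ is bipartite, so it contains neither $B_{r+1}$ nor $\theta_{r+1}$, and $\rho(T_{n,2})^2=\lfloor n^2/4\rfloor$. From now on, let $G$ be a graph of order $n\geq2$ whose spectral radius $\rho$ satisfies $\rho^2\geq\lfloor n^2/4\rfloor$. For each theorem we must show that $G\cong T_{n,2}$ if $G$ avoids the forbidden graph.

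Take a nonnegative eigenvector $x$ for $\rho$ whose largest entry is $x_u=1$; we do not assume that $G$ is connected. Let $A$ be the neighborhood of $u$ and let $B=V(G)\setminus A$. Note that $u\in B$ and that
\begin{equation}\label{eq:ab}
|A||B|\leq\lfloor n^2/4\rfloor\leq\rho^2 .
\end{equation}
For $v\in A$, put $y_v=\sum_{w\in N_B(v)}x_w$, so that $y_v\leq d_B(v)\leq|B|$. The eigenvalue equations at $u$ and at $v\in A$ read
\begin{equation}\label{eq:eig}
\rho=\sum_{v\in A}x_v,\qquad\qquad \rho x_v=y_v+\sum_{w\in N_A(v)}x_w .
\end{equation}
In particular, $A\neq\varnothing$. Summing the second equation over $A$ gives
\begin{equation}\label{eq:sum}
\rho^2=\sum_{v\in A}\bigl(y_v+d_A(v)x_v\bigr).
\end{equation}

Both proofs end with the next lemma.

\begin{lem}\label{lem:end}
If $e(A)=0$, then $G\cong T_{n,2}$.
\end{lem}

\begin{proof}
By (\ref{eq:sum}), $\rho^2=\sum_{v\in A}y_v\leq|A||B|$. So equality holds here and in (\ref{eq:ab}). Thus $A$ is completely joined to $B$, and $x_w=1$ for all $w\in B$. The eigenvalue equation at $w\in B$ now reads $\rho=\rho+d_B(w)$, so $e(B)=0$. Hence $G$ is complete bipartite with $\lfloor n^2/4\rfloor$ edges.
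\end{proof}

\section{Spectral extrema for book-free graphs}\label{sec:book}

\begin{proof}[Proof of Theorem \ref{thm:book}]
Let $G$ be $B_{r+1}$-free with $n\geq\frac{13}{2}r$. Adjacent vertices have at most $r$ common neighbors, so
\begin{equation}\label{eq:free}
d_A(v)\leq r\quad(v\in A),\qquad\qquad d_B(v)+d_B(w)\leq|B|+r\quad(vw\in E(A)).
\end{equation}
Put $\mu=\rho(\rho-r)/|A|$. Subtract $r\rho=\sum_{v\in A}rx_v$ from (\ref{eq:sum}) and multiply by $r$. Since $\sum_{v\in A}d_A(v)y_v=\sum_{vw\in E(A)}(y_v+y_w)$, we obtain
\begin{equation}\label{eq:key}
r|A|\mu=\sum_{vw\in E(A)}(y_v+y_w)+\sum_{v\in A}\bigl(r-d_A(v)\bigr)(y_v-rx_v).
\end{equation}

For a vertex $v\in A$, we have $x_v\geq y_v/\rho$ by (\ref{eq:eig}). As $\rho>r$, it follows from (\ref{eq:ab}) that
\[
y_v-rx_v\leq\frac{\rho-r}{\rho}\,y_v\leq\frac{\rho-r}{\rho}\,|B|\leq\mu .
\]
For an edge $vw\in E(A)$, it follows from (\ref{eq:free}) that
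\[
y_v+y_w\leq|B|+r\leq\frac{(n+r)^2}{4|A|}<2\mu .
\]
To check the last step, note that $\rho\geq\frac12\sqrt{n^2-1}>r$, and so
\[
8\rho(\rho-r)-(n+r)^2\geq2(n^2-1)-4rn-(n+r)^2=n(n-6r)-r^2-2\geq\tfrac94r^2-2>0 .
\]

The coefficients $r-d_A(v)$ in (\ref{eq:key}) are nonnegative and sum to $r|A|-2e(A)$. If $e(A)>0$, the two bounds therefore give
\[
r|A|\mu<2e(A)\mu+\bigl(r|A|-2e(A)\bigr)\mu=r|A|\mu,
\]
which is absurd. So $e(A)=0$, and Lemma \ref{lem:end} gives $G\cong T_{n,2}$.
\end{proof}

The proof uses the bound on $n$ only through $n(n-6r)>r^2+2$. Thus Theorem \ref{thm:book} holds whenever $n>3r+\sqrt{10r^2+2}$.

\section{Spectral extrema for theta-free graphs}\label{sec:theta}

\noindent\emph{Proof of Theorem \ref{thm:theta}.}
Since $\theta_2\cong B_2$, Theorem \ref{thm:book} settles the case $r=1$. Let $r\geq2$, let $G$ be $\theta_{r+1}$-free, and put $s=\lceil r/2\rceil$. For either parity of $r$, the hypothesis says that $4(r+s)\leq n-1$. All we need from the eigenvector is the following consequence of (\ref{eq:sum}):
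\begin{equation}\label{eq:gamma}
\rho^2\leq2e(A)+e(A,B).
\end{equation}

Call a path $p_1p_2\cdots p_{r+2}$ in $G-u$ \emph{forbidden} if both of its ends lie in $A$ and, in addition, $p_2\in A$ or $p_1p_3\in E(G)$. Such a path and $u$ form a cycle of length $r+3$ with the chord $up_2$ or $p_1p_3$, that is, a copy of $\theta_{r+1}$. So there is no forbidden path. In particular, $G[A]$ contains no path on $r+2$ vertices.

Start with $X=A$ and $Y=B$. As long as possible, delete from $X$ a vertex with at most $s$ neighbors in $Y$, or delete from $Y$ a vertex with at most $s+1$ neighbors in $X$. The final sets $X$ and $Y$, which may be empty, satisfy
\begin{equation}\label{eq:core}
d_Y(v)\geq s+1\quad(v\in X),\qquad\qquad d_X(w)\geq s+2\quad(w\in Y).
\end{equation}
Let $Z=A\setminus X$, and let $q=|Z|+|B\setminus Y|$ be the number of deleted vertices. Counting the edges lost at each deletion, we get
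\begin{equation}\label{eq:lost}
e(A,B)\leq e(X,Y)+s|Z|+(s+1)|B\setminus Y| .
\end{equation}

\begin{claim}\label{cl:path}
If $v\in X$ and $w\in N_A(v)$, then $r$ is odd, $N_A(w)=\{v\}$, and $N_B(v)\cap N_B(w)=\{u\}$.
\end{claim}

\begin{proof}
Otherwise $G-u$ contains one of the following paths:
\begin{itemize}
\item $wv$, where $r$ is even;
\item $zwv$, where $r$ is odd and $z\in N_A(w)\setminus\{v\}$;
\item $wzv$, where $r$ is odd and $z\in(N_B(v)\cap N_B(w))\setminus\{u\}$.
\end{itemize}
We extend this path beyond $v$ by $\lfloor r/2\rfloor$ pairs of new vertices, each pair being a vertex of $Y\setminus\{u\}$ followed by a vertex of $X$. In each case the finished path is to have $r+2$ vertices, with at most $s$ in $B$ and at most $s+2$ in $A$. So each choice in $Y$ must avoid at most $s$ vertices, including $u$, and each choice in $X$ must avoid at most $s+1$ vertices. By (\ref{eq:core}) every choice can be made. The resulting path is forbidden, a contradiction.
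\end{proof}

\begin{claim}\label{cl:count}
We have $2e(A)+e(A,B)\leq|X||Y|+(r+s)q$, and the inequality is strict if $e(X)>0$.
\end{claim}

\begin{proof}
Let $L$ be the set of vertices of $Z$ that have a neighbor in $X$. By Claim \ref{cl:path}, each of them has exactly one neighbor in $A$. Hence $e(X,Z)=|L|$ and $e(Z)=e(Z\setminus L)$. Since $r\geq2$, Lemma \ref{lem:EG} gives
\begin{equation}\label{eq:Z}
2e(X,Z)+2e(Z)\leq2|L|+r|Z\setminus L|\leq r|Z| .
\end{equation}

Now let $v\in X$. If $d_X(v)=0$, then $d_X(v)+d_Y(v)\leq|Y|$. Suppose instead that $v$ has a neighbor $w\in X$. By Claim \ref{cl:path}, applied with $v$ and $w$ interchanged, $d_X(v)=1$ and $r$ is odd, so $s\geq2$. By the same claim and (\ref{eq:core}), $w$ has at least $s$ neighbors in $Y\setminus\{u\}$, none of which is adjacent to $v$. Thus $d_X(v)+d_Y(v)\leq1+|Y|-s<|Y|$. Summing over $X$ yields
\begin{equation}\label{eq:X}
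2e(X)+e(X,Y)\leq|X||Y|,
\end{equation}
with strict inequality if $e(X)>0$. Adding (\ref{eq:lost}), (\ref{eq:Z}) and (\ref{eq:X}), and using $s+1\leq r+s$, proves the claim.
\end{proof}

Note that $|X|+|Y|=n-q$. If $1\leq q\leq n$, then (\ref{eq:gamma}) and Claim \ref{cl:count} give
\[
4\rho^2\leq(n-q)^2+(n-1)q=n^2-q(n+1-q)\leq n^2-n<n^2-1,
\]
contrary to $\rho^2\geq\lfloor n^2/4\rfloor$. So $q=0$, which means that $X=A$ and $Y=B$. If $e(A)>0$, then (\ref{eq:gamma}) and Claim \ref{cl:count} give $\rho^2<|A||B|$, contrary to (\ref{eq:ab}). Hence $e(A)=0$, and Lemma \ref{lem:end} gives $G\cong T_{n,2}$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{CLT} H. Chen, Y. Li, Q. Tang, Supersaturation in Nosal graphs: Triangles and books, arXiv:2607.16746 (2026).

\bibitem{EG} P. Erd\H{o}s, T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959) 337--356.

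\bibitem{FMS} O. Favaron, M. Mah\'eo, J.-F. Sacl\'e, Some eigenvalue properties in graphs (conjectures of Graffiti---II), \emph{Discrete Math.} 111 (1993) 197--220.

\bibitem{KN} N. Khad\v{z}iivanov, V. Nikiforov, Solution of a problem of P. Erd\H{o}s about the maximum number of triangles with a common edge in a graph, \emph{C. R. Acad. Bulgare Sci.} 32 (1979) 1315--1318.

\bibitem{LLZ} Y. Li, H. Liu, S. Zhang, More on Nosal's spectral theorem: Books and $4$-cycles, \emph{J. Combin. Theory Ser. B} 179 (2026) 219--249.

\bibitem{LLN} Y. Li, L. Liu, B. Ning, The spectral Erd\H{o}s book theorem: sharp bounds and stability, arXiv:2609.20225 (2026).

\bibitem{Nik09} V. Nikiforov, Spectral saturation: inverting the spectral Tur\'an theorem, \emph{Electron. J. Combin.} 16 (2009) R33.

\bibitem{NZ} B. Ning, M. Zhai, Nikiforov's spectral consecutive cycle problem and the connected-matching method, arXiv:2607.24361 (2026).

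\bibitem{SS} L. Shi, Z. Song, Upper bounds on the spectral radius of book-free and/or $K_{2,l}$-free graphs, \emph{Linear Algebra Appl.} 420 (2007) 526--529.

\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, New York, 1968, 279--319.

\bibitem{ZLL} M. Zhai, R. Li, Z. Lou, Advances on two spectral conjectures regarding booksize of graphs, arXiv:2601.10163 (2026).

\bibitem{ZL} M. Zhai, H. Lin, A strengthening of the spectral chromatic critical edge theorem: books and theta graphs, \emph{J. Graph Theory} 102 (2023) 502--520; arXiv:2102.04041.

\bibitem{ZYZZ} X. Zhao, L. You, J. Zeng, X. Zhang, Two problems on booksize and triangular edges in Nosal graphs, arXiv:2607.15071 (2026).

\end{thebibliography}

\end{document}
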